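\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}

\title{A sharp Lichnerowicz--Obata theorem for all eigenvalues\\ of magnetic Laplacians on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
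On a closed surface of curvature at least $K>0$, the first $N$ eigenvalues of any magnetic Laplacian add up to at least $KN(N-1)/2$. No assumption is made on the magnetic field, and the bound is optimal for every $N$. For $N\geq2$, equality holds exactly for the round sphere with a uniform field of Chern number $a-b$, where $ab=N$. This solves the flux phase problem on the sphere for every number of particles. We prove the estimate and the classification for Hermitian vector bundles of any rank.
\end{abstract}

\section{Introduction}

The Lichnerowicz--Obata theorem says that, under a positive lower bound on the Ricci curvature, the round sphere is the unique minimizer of the first positive Laplace eigenvalue. For surfaces, Lin, Wang and Xu \cite{LWX} recently proved the same for every positive eigenvalue. Aryan, Han and Zhu \cite{AHZ} obtained this comparison from a measure-preserving contraction.

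Much less is known in a magnetic field. The smallest eigenvalue has been estimated in terms of holonomy and field strength (see, e.g., \cite{Shi,BBC,CEIS}), and Cheeger inequalities hold for all eigenvalues \cite{LLPP}. Egidi, Liu, M\"unch and Peyerimhoff \cite{ELMP} proved a Lichnerowicz theorem for the first two eigenvalues. It rests on a Bochner formula, and it requires the field to be uniformly small compared with the curvature. Their work raises the question of what curvature alone says about the magnetic spectrum. How low can an arbitrary field push the eigenvalues, and which fields are extremal? We answer this question in dimension two.

Let $(M,g)$ be a smooth closed connected surface, so that $\ric\geq K$ means that the Gauss curvature is at least $K$. Let $E\to M$ be a Hermitian vector bundle of rank $r$ with a smooth metric connection $\nabla$. We write $0\leq\lambda_1^\nabla\leq\lambda_2^\nabla\leq\cdots$ for the eigenvalues of $\Delta^\nabla=\nabla^*\nabla$, repeated according to multiplicity. A real $1$-form $\alpha$, called a \emph{magnetic potential}, defines the connection $d+\ii\alpha$ on the trivial line bundle. Its eigenvalues are denoted by $\lambda_j^\alpha$.

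\begin{thm}[Higher order magnetic Lichnerowicz Theorem]\label{thm:main}
Let $M$ be a closed surface with $\ric\geq K>0$. For every $(E,\nabla)$ of rank $r$ and every $N\in\N$,
\begin{equation}\label{eq:main}
\lambda_1^\nabla+\cdots+\lambda_N^\nabla\geq K\,\frac{N(N-r)}{2r}.
\end{equation}
In particular, every magnetic potential $\alpha$ satisfies
\begin{equation}\label{eq:main-alpha}
\lambda_1^\alpha+\cdots+\lambda_N^\alpha\geq K\,\frac{N(N-1)}{2}
\qquad\text{and}\qquad
\lambda_N^\alpha\geq K\,\frac{N-1}{2}.
\end{equation}
On the round sphere of curvature $K$, and for each $N$, both right hand sides in \eqref{eq:main-alpha} are the infima of the left hand sides over all smooth $\alpha$.
\end{thm}

For $d\in\Z$, let $L^d$ be the line bundle of degree $d$ over the round sphere, with its connection of constant curvature. This is the \emph{Dirac monopole} of charge $d$.

\begin{thm}[Magnetic Obata Theorem]\label{thm:obata}
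Let $N>r$. Equality holds in \eqref{eq:main} if and only if $M$ is the round sphere of curvature $K$, $r$ divides $N$, and $(E,\nabla)$ is isomorphic to an orthogonal sum
\[
L^{a_1-b_1}\oplus\cdots\oplus L^{a_r-b_r}
\qquad\text{with}\quad a_k,b_k\in\N,\quad a_kb_k=N/r .
\]
\end{thm}

For $N=r$, equality simply means that $E$ has a global parallel frame.

The sum $\lambda_1^\nabla+\cdots+\lambda_N^\nabla$ is the ground state energy of $N$ free spinless fermions. Finding the magnetic field which minimizes it is known as the \emph{flux phase problem} \cite{LL}. For the square lattice, Hasegawa, Lederer, Rice and Wiegmann \cite{HLRW} predicted that one flux quantum per particle is optimal, and Lieb \cite{Lieb} proved this at half filling. The case $r=1$ of our theorems, together with Example \ref{ex:monopole} below, solves the continuum problem on the sphere.

\begin{cor}[Flux phase problem on the sphere]\label{cor:flux}
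Among all line bundles with connection over the unit sphere, the least energy of $N$ fermions is $N(N-1)/2$. The minimizers are the monopoles $L^{a-b}$ with $ab=N$, so there is one for each divisor of $N$. In particular, the diamagnetic inequality $\sum_{j\leq N}\lambda_j^\alpha\geq\sum_{j\leq N}\lambda_j^0$ holds for all $\alpha$ if and only if $N$ is a perfect square.
\end{cor}

The minimizer $L^{N-1}$ is the spherical form of the rule of one flux quantum per particle.

The case $N=2$ yields a spectral gap as in \cite{ELMP}. Here and below, all $L^2$-norms refer to the volume measure normalized to have total mass one.

\begin{cor}\label{cor:gap}
If $M$ is a closed surface with $\ric\geq K>0$, then $\lambda_2^\alpha-\lambda_1^\alpha\geq K-\|d\alpha\|^2/K$.
\end{cor}

\begin{proof}
After a gauge transformation, $\alpha$ is co-closed. On the universal cover, which is a sphere, we then have $\alpha=*d\psi$. The constant test function and the classical Lichnerowicz estimate give $\lambda_1^\alpha\leq\|d\psi\|^2\leq\|d\alpha\|^2/(2K)$, as in \cite{CEIS}. Combine this with $\lambda_1^\alpha+\lambda_2^\alpha\geq K$.
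\end{proof}

So the ground state is simple whenever the root mean square of the field is less than $K$. On surfaces, \cite[Theorem 1.1]{ELMP} assumes $\|d\alpha\|_\infty\leq(\sqrt2-1)K$, although it gives a larger gap for weak fields.

Without a field, sharp bounds for eigenvalue sums on spheres go back to Strichartz \cite{Str}; see also \cite{IL,BLPS}. For Euclidean domains with a constant field, Erd\H{o}s, Loss and Vougalter \cite{ELV} proved the Li--Yau inequality, and Frank, Loss and Weidl \cite{FLW} showed that individual planar eigenvalues can drop to half of their Weyl value. These results use an explicit spectral resolution, which a general field does not have. For general fields on the unit sphere, heat kernel domination \cite{HSU} gives the lower bound $(1+o(1))N^2/e$ for the sum in \eqref{eq:main-alpha}, in place of the sharp $N(N-1)/2$.

We replace the Bochner formula by an exact sum rule, Theorem \ref{thm:sumrule}. It couples the spectra of two Pauli operators whose fluxes differ by one quantum. Its value is a difference of two indices and therefore does not depend on the connection. The use of commutator sum rules for eigenvalue bounds follows Harrell and Stubbe \cite{HS}, and a spectral density equal to an index is reminiscent of the principal function of Carey and Pincus \cite{CP}. An argument in the spirit of the Powers--St{\o}rmer inequality \cite{PS} then writes the deficit in \eqref{eq:main} on the round sphere as a sum of squares. Variable curvature is handled by the contraction of \cite{AHZ}. The method is two-dimensional, and we make no claim about higher dimensions.

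Section \ref{sec:prelim} collects background material. Sections \ref{sec:comm} and \ref{sec:sumrule} derive the sum rule. The proofs of Theorems \ref{thm:main} and \ref{thm:obata} occupy Sections \ref{sec:lich} and \ref{sec:obata}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Eigenvalue sums and monopoles}

Inner products are linear in the first entry, and $S^2$ denotes the unit sphere. Since we will pull back connections by Lipschitz maps, we need to allow rough coefficients.

\begin{defin}
A \emph{bounded connection} on $E$ is an operator $\nabla=\nabla^0+A$, where $\nabla^0$ is a smooth metric connection and $A$ is a bounded measurable $1$-form with values in the skew-Hermitian endomorphisms of $E$. The \emph{energy} of a subspace $W\subset H^1(E)$ with $L^2$-orthonormal basis $f_1,\dots,f_N$ is
\[
\EE(\nabla,W):=\sum_{k=1}^N\|\nabla f_k\|^2 .
\]
\end{defin}

The energy does not depend on the basis. Its minimum over all $W$ of dimension $N$ is $\lambda_1^\nabla+\cdots+\lambda_N^\nabla$.

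\begin{ex}[Monopoles]\label{ex:monopole}
The distinct eigenvalues of $L^d$ over $S^2$, called the Landau levels, are
\[
\ell_n=n(n+|d|+1)+\frac{|d|}{2},\qquad n=0,1,2,\dots,
\]
with multiplicities $2n+|d|+1$ (see, e.g., \cite[Theorem 5.13]{CT}). For $d\geq0$ the lowest level consists of the holomorphic sections. There are $N_n:=n(n+|d|)$ eigenvalues below $\ell_n$, and $\ell_n$ is the mean of the consecutive integers $N_n,\dots,N_{n+1}-1$. Hence
\begin{equation}\label{eq:monopole}
\sum_{j=1}^N\lambda_j^\nabla=\frac{N(N-1)}2+\frac{(N-N_n)(N_{n+1}-N)}2
\qquad\text{for }N_n\leq N\leq N_{n+1}.
\end{equation}
For $N\geq1$, the last term vanishes exactly when $N=ab$ and $d=a-b$ for some $a,b\in\N$. In that case $\lambda_N^\nabla\leq N-1$ and $\lambda_{N+1}^\nabla\geq N$.
\end{ex}

\subsection{Cauchy--Riemann operators on the sphere}\label{sec:CR}

Let $E\to S^2$ have rank $r$ and a bounded connection $\nabla$. Consider the Hopf map
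\[
\pi:S^3=\{(z_1,z_2)\in\C^2:|z_1|^2+|z_2|^2=1\}\longrightarrow\C P^1=S^2,
\]
and give $\pi^*E$ the pulled back connection. For $m\in\Z$, let $\HH_m$ be the space of $L^2$-sections $u$ of $\pi^*E$ with $u(e^{\ii\theta}z)=e^{\ii m\theta}u(z)$. Then $\HH_m=L^2(E\otimes L^m)$, and in particular $\HH_0=L^2(E)$. For $\nu=1,2$, multiplication by $z_\nu$ maps $\HH_m$ to $\HH_{m+1}$, and its adjoint is multiplication by $\bar z_\nu$.

The complex vector field
\[
Z=\bar z_2\,\partial_{z_1}-\bar z_1\,\partial_{z_2}=X_1-\ii X_2
\]
is tangent to $S^3$. The real fields $X_1,X_2$ are horizontal Killing fields with vertical bracket. At each point they project to an oriented orthonormal frame of $S^2$. We define
\[
D_m:=\nabla_{\bar Z}:\HH_m\to\HH_{m+2},\qquad\text{with adjoint}\qquad D_m^*=-\nabla_Z:\HH_{m+2}\to\HH_m .
\]
Both operators have the $H^1$-sections as their domain. We drop the index $m$ when it is clear from the context.

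For smooth $\nabla$, the operator $D_m$ is a constant multiple of the Cauchy--Riemann operator of $E\otimes L^m$, where $E$ carries the holomorphic structure $\nabla^{0,1}$. It is elliptic, and its index is $\deg E+r(m+1)$ by the Riemann--Roch theorem. Adding a bounded term of order zero changes neither the domains nor the index. So for every bounded connection, $D_m^*D_m$ and $D_mD_m^*$ have compact resolvent, and
\begin{equation}\label{eq:index}
\ind D_0-\ind D_{-1}=r .
\end{equation}

For $f\in H^1(E)\subset\HH_0$, the parallelogram law gives the pointwise identity
\begin{equation}\label{eq:split}
|Df|^2+|D^*f|^2=2|\nabla f|^2 .
\end{equation}
If $\nabla$ is smooth, expanding $-\nabla_Z\nabla_{\bar Z}$ on $\HH_0$ also gives
\begin{equation}\label{eq:pauli}
D_0^*D_0=\Delta^\nabla-B,\qquad B:=\ii R^\nabla(e_1,e_2).
\end{equation}
Here $R^\nabla$ is the curvature and $e_1,e_2$ is an oriented orthonormal frame. The Hermitian endomorphism $B$ is the \emph{magnetic field}.

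\subsection{Measure-preserving contractions}

\begin{thm}[Aryan--Han--Zhu \cite{AHZ}]\label{thm:contraction}
Let $M$ be a smooth Riemannian two-sphere with $\ric\geq1$. Then there is a bi-Lipschitz homeomorphism $F:S^2\to M$ which is $1$-Lipschitz and preserves normalized area.
\end{thm}

The idea of \cite{AHZ} is to use the inverse mean curvature flow. As the result is recent, we explain how it follows from published theorems.

\begin{proof}
Assume first that the curvature is greater than $1$. By Pogorelov's theorem \cite{Pog}, there is an isometric embedding $Y_0$ of $M$ onto a smooth strictly convex surface in the unit three-sphere. The flow $\partial_tY_t=H^{-1}\mathbf n$, with outer normal $\mathbf n$ and mean curvature $H$, exists on a finite interval $[0,t_*)$. Its surfaces are embedded and strictly convex, and as $t\to t_*$ they converge as graphs in $C^1$ to an equator \cite{Ger,MS}.

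The induced metrics satisfy $\partial_tg_t=2H^{-1}\mathrm{II}\geq0$. Taking the trace shows that their area forms are $e^t$ times that of $g$. Let $G_t:S^2\to Y_t(M)$ be the graph map over the equator. Then $Y_t^{-1}\circ G_t$ has Lipschitz constant at most $1+o(1)$, and its Jacobian tends uniformly to $\area(M)/4\pi$. The inverse maps are therefore uniformly Lipschitz too, and a subsequence converges to a map $F$ as required. In the general case, apply this to the metrics $(1-\varepsilon)g$ and pass to a limit in the same way.
\end{proof}

\section{Commutator formulae}\label{sec:comm}

In this section and the next, we work in the setting of Subsection \ref{sec:CR}. Put $\zeta_1:=-\bar z_2$ and $\zeta_2:=\bar z_1$.

\begin{lemma}\label{lem:comm}
For every $H^1$-section $u\in\HH_m$ and $\nu=1,2$,
\begin{equation}\label{eq:comm}
D(z_\nu u)=z_\nu Du,\qquad D^*(\bar z_\nu u)=\bar z_\nu D^*u,\qquad D^*(z_\nu u)=z_\nu D^*u+\zeta_\nu u .
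\end{equation}
Moreover,
\begin{equation}\label{eq:shift}
\sum_\nu\|D^*(z_\nu u)\|^2=\|D^*u\|^2+\|u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\bar Zz_\nu=0$, $Z\bar z_\nu=0$ and $-Zz_\nu=\zeta_\nu$, so \eqref{eq:comm} is the Leibniz rule. The vectors $(z_1,z_2)$ and $(\zeta_1,\zeta_2)$ are orthonormal in $\C^2$, which gives \eqref{eq:shift}.
\end{proof}

\begin{defin}\label{def:ST}
Let
\[
S:=D_0^*D_0\ \text{ on }\HH_0,\qquad T:=D_{-1}D_{-1}^*\ \text{ on }\HH_1 .
\]
Fix orthonormal bases $(u_i)$ of $\HH_0$ and $(v_j)$ of $\HH_1$ with $Su_i=s_iu_i$ and $Tv_j=t_jv_j$. The \emph{transition weights} are
\[
\mu_{ij}:=\sum_\nu|\langle z_\nu u_i,v_j\rangle|^2 .
\]
\end{defin}

By Parseval's identity and $|z_1|^2+|z_2|^2=1$, each row and each column of $(\mu_{ij})$ has sum one. We also need the partner sections
\[
u_i':=s_i^{-1/2}Du_i\in\HH_2,\qquad v_j':=t_j^{-1/2}D^*v_j\in\HH_{-1},
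\]
which we set to zero when the eigenvalue is zero. They lie in $H^1$, and for all $i,j$,
\begin{equation}\label{eq:partners}
Du_i=\sqrt{s_i}\,u_i',\quad D^*u_i'=\sqrt{s_i}\,u_i,\quad D^*v_j=\sqrt{t_j}\,v_j',\quad Dv_j'=\sqrt{t_j}\,v_j .
\end{equation}
The non-zero $u_i'$ form an orthonormal basis of $(\ker D_0^*)^\perp$, and the non-zero $v_j'$ form one of $(\ker D_{-1})^\perp$. Define vectors in $\C^2$ by
\[
p_{ij}:=\big(\langle z_\nu v_j,u_i'\rangle\big)_{\nu=1,2},\qquad q_{ij}:=\big(\langle z_\nu v_j',u_i\rangle\big)_{\nu=1,2}.
\]

\begin{lemma}\label{lem:factor}
For all $i,j$, we have
\begin{equation}\label{eq:factor}
\mu_{ij}=(s_i-t_j)\big(|p_{ij}|^2-|q_{ij}|^2\big).
\end{equation}
In particular, $\mu_{ij}=0$ whenever $s_i=t_j$.
\end{lemma}

\begin{proof}
We omit the indices $i,j$. The third formula in \eqref{eq:comm} gives
\[
\langle\zeta_\nu v,u\rangle=\langle z_\nu v,Du\rangle-\langle z_\nu D^*v,u\rangle .
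\]
Up to order and sign, the $\zeta_\nu$ are the $\bar z_\nu$. So \eqref{eq:partners} yields $\mu=|\sqrt s\,p-\sqrt t\,q|^2$.

The first formula in \eqref{eq:comm} gives $\langle z_\nu Dv',u'\rangle=\langle z_\nu v',D^*u'\rangle$, that is, $\sqrt t\,p=\sqrt s\,q$. Hence $\sqrt{st}\,\langle p,q\rangle=t|p|^2=s|q|^2$, and
\[
\mu=s|p|^2+t|q|^2-t|p|^2-s|q|^2 .\qedhere
\]
\end{proof}

\section{A sum rule for the magnetic Laplacian}\label{sec:sumrule}

The numbers $s_i$, $t_j$ and $\mu_{ij}$ all depend on the connection. But if each weight $\mu_{ij}$ is spread uniformly over the interval between $s_i$ and $t_j$, the total is always $r$ times Lebesgue measure on $(0,\infty)$.

\begin{thm}[Sum rule]\label{thm:sumrule}
Let $\nabla$ be a bounded connection on a bundle of rank $r$ over $S^2$. If $x>0$ is not an eigenvalue of $S$ or $T$, then
\begin{equation}\label{eq:sumrule}
\sum_{s_i<x<t_j}\frac{\mu_{ij}}{t_j-s_i}+\sum_{t_j<x<s_i}\frac{\mu_{ij}}{s_i-t_j}=r .
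\end{equation}
\end{thm}

\begin{proof}
The sets $I=\{i:s_i<x\}$ and $J=\{j:t_j<x\}$ are finite. Parseval's identity gives
\begin{align}
\sum_{i\in I}\sum_j|p_{ij}|^2&=\sum_{i\in I}\|u_i'\|^2=|I|-\dim\ker D_0,\label{eq:s1}\\
\sum_{j\in J}\sum_i|q_{ij}|^2&=\sum_{j\in J}\|v_j'\|^2=|J|-\dim\ker D_{-1}^*.\label{eq:s2}
\end{align}
Let $(\varphi_l)$ be an orthonormal basis of $\ker D_0^*$. It completes the non-zero $u_i'$ to an orthonormal basis of $\HH_2$. By \eqref{eq:comm}, each $\bar z_\nu\varphi_l$ lies in $\ker D_{-1}^*$, and hence in the span of the $v_j$ with $j\in J$. Therefore
\begin{equation}\label{eq:s3}
\sum_{j\in J}\sum_i|p_{ij}|^2=|J|-\sum_{l,\nu}\sum_{j\in J}|\langle v_j,\bar z_\nu\varphi_l\rangle|^2=|J|-\dim\ker D_0^* .
\end{equation}
Similarly, let $(\psi_l)$ be an orthonormal basis of $\ker D_{-1}$. Each $z_\nu\psi_l$ lies in $\ker D_0$, and so
\begin{equation}\label{eq:s4}
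\sum_{i\in I}\sum_j|q_{ij}|^2=|I|-\sum_{l,\nu}\sum_{i\in I}|\langle z_\nu\psi_l,u_i\rangle|^2=|I|-\dim\ker D_{-1} .
\end{equation}

By Lemma \ref{lem:factor}, the left hand side of \eqref{eq:sumrule} equals
\[
\sum_{i,j}\big(\mathbf 1_J(j)-\mathbf 1_I(i)\big)\big(|p_{ij}|^2-|q_{ij}|^2\big).
\]
By \eqref{eq:s1}--\eqref{eq:s4}, this series converges absolutely, and its value is
\[
\dim\ker D_0-\dim\ker D_0^*-\dim\ker D_{-1}+\dim\ker D_{-1}^* .
\]
This is $r$ by \eqref{eq:index}.
\end{proof}

We will use the sum rule in integrated form.

\begin{cor}\label{cor:integrated}
For every Borel function $h:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:integrated}
\sum_{i,j}\mu_{ij}\int_0^1h\big(\theta s_i+(1-\theta)t_j\big)\,d\theta=r\int_0^\infty h(x)\,dx .
\end{equation}
\end{cor}

\begin{proof}
Multiply \eqref{eq:sumrule} by $h(x)$ and integrate term by term, which is allowed since all terms are non-negative. Pairs with $s_i=t_j$ have weight zero by Lemma \ref{lem:factor}.
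\end{proof}

\begin{ex}[The monopole $L^0$ revisited]
For the trivial line bundle, $S$ has the eigenvalues $n(n+1)$, $n\geq0$, and $T$ has the eigenvalues $n^2$, $n\geq1$. The eigenspace of $n(n+1)$ has total weight $n$ with that of $n^2$, and total weight $n+1$ with that of $(n+1)^2$. These weights are the lengths of the intervals $[n^2,n(n+1)]$ and $[n(n+1),(n+1)^2]$, which tile $[0,\infty)$.
\end{ex}

\section{Lichnerowicz type estimates}\label{sec:lich}

We first treat the round sphere. The second part of the following result will be used in Section \ref{sec:obata}.

\begin{prop}\label{prop:sphere}
Let $\nabla$ be a bounded connection on a bundle $E$ of rank $r$ over $S^2$. Every subspace $W\subset H^1(E)$ of dimension $N\geq1$ satisfies
\begin{equation}\label{eq:sphere}
\EE(\nabla,W)\geq\frac{N(N-r)}{2r}.
\end{equation}
Put $\Lambda:=N/r$. If equality holds, then:
\begin{itemize}
\item[(i)] $u_i\in W$ whenever $s_i<\Lambda$, and $u_i\perp W$ whenever $s_i>\Lambda$. In particular, $W$ contains $\ker D_0$ and is invariant under $S$.
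\item[(ii)] $\bar z_1v_j,\ \bar z_2v_j\in W$ whenever $t_j<\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
Let $P$ be the orthogonal projection of $\HH_0$ onto $W$, and let $f_1,\dots,f_N$ be an orthonormal basis of $W$. Define vectors in $\C^2$ by
\[
\xi_{ij}:=\big(\langle z_\nu Pu_i,v_j\rangle\big)_{\nu=1,2},\qquad\eta_{ij}:=\big(\langle z_\nu u_i,v_j\rangle\big)_{\nu=1,2},
\]
so that $|\eta_{ij}|^2=\mu_{ij}$. Since $P^2=P=P^*$, Parseval's identity gives
\begin{align}
\sum_j|\xi_{ij}|^2&=\sum_j\langle\xi_{ij},\eta_{ij}\rangle=\|Pu_i\|^2=:\beta_i,\label{eq:rows}\\
\sum_i|\xi_{ij}|^2&=\sum_i\langle\xi_{ij},\eta_{ij}\rangle=\sum_\nu\|P(\bar z_\nu v_j)\|^2=:\gamma_j.\label{eq:columns}
\end{align}
In terms of the basis of $W$, we have $\beta_i=\sum_k|\langle f_k,u_i\rangle|^2$ and $\gamma_j=\sum_{k,\nu}|\langle z_\nu f_k,v_j\rangle|^2$. Thus $\sum_i\beta_i=\sum_j\gamma_j=N$. The spectral theorem and \eqref{eq:shift} give
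\[
\sum_is_i\beta_i=\sum_k\|Df_k\|^2,\qquad\sum_jt_j\gamma_j=\sum_{k,\nu}\|D^*(z_\nu f_k)\|^2=\sum_k\|D^*f_k\|^2+N .
\]
Put $\sigma_i:=\Lambda-s_i$ and $\tau_j:=\Lambda-t_j$. Using \eqref{eq:split}, we obtain
\begin{equation}\label{eq:linear}
\sum_i\sigma_i\beta_i+\sum_j\tau_j\gamma_j=2\Lambda N-N-2\,\EE(\nabla,W).
\end{equation}

Write $y^+=\max\{y,0\}$, so that $y=2y^+-|y|$, and set
\[
c_{ij}:=\sigma_i^++\tau_j^+,\qquad w_{ij}:=|\sigma_i|+|\tau_j| .
\]
By \eqref{eq:rows} and \eqref{eq:columns}, the left hand side of \eqref{eq:linear} equals
\begin{equation}\label{eq:quadratic}
\sum_{i,j}\Big(2c_{ij}\re\langle\xi_{ij},\eta_{ij}\rangle-w_{ij}|\xi_{ij}|^2\Big)
=\sum_{w_{ij}>0}\left(\frac{c_{ij}^2}{w_{ij}}\,\mu_{ij}-\frac{|w_{ij}\xi_{ij}-c_{ij}\eta_{ij}|^2}{w_{ij}}\right).
\end{equation}
The series on the left converges absolutely, because only finitely many $\sigma_i$ and $\tau_j$ are positive and because $\sum s_i\beta_i$ and $\sum t_j\gamma_j$ are finite.

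For real numbers $\sigma,\tau$ that are not both zero, we have
\[
\frac{(\sigma^++\tau^+)^2}{|\sigma|+|\tau|}=2\int_0^1\big(\theta\sigma+(1-\theta)\tau\big)^+\,d\theta .
\]
Indeed, both sides are symmetric in $\sigma$ and $\tau$. They equal $\sigma+\tau$ if $\sigma,\tau\geq0$, they vanish if $\sigma,\tau\leq0$, and they equal $\sigma^2/(\sigma-\tau)$ if $\sigma>0>\tau$. Corollary \ref{cor:integrated} with $h(x)=2(\Lambda-x)^+$ therefore gives
\[
\sum_{w_{ij}>0}\frac{c_{ij}^2}{w_{ij}}\,\mu_{ij}=r\Lambda^2 .
\]
Combining this with \eqref{eq:linear}, \eqref{eq:quadratic} and $\Lambda=N/r$, we arrive at the identity
\begin{equation}\label{eq:deficit}
\EE(\nabla,W)=\frac{N(N-r)}{2r}+\frac12\sum_{w_{ij}>0}\frac{|w_{ij}\xi_{ij}-c_{ij}\eta_{ij}|^2}{w_{ij}} .
\end{equation}
This proves \eqref{eq:sphere}.

Now assume equality. Then $w_{ij}\xi_{ij}=c_{ij}\eta_{ij}$ for all $i,j$. Pair this with $\xi_{ij}$ and sum, using \eqref{eq:rows} and \eqref{eq:columns}. The result is
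\[
\sum_i(|\sigma_i|-\sigma_i^+)\beta_i+\sum_j(|\tau_j|-\tau_j^+)\gamma_j=0 .
\]
So $\beta_i=0$ if $s_i>\Lambda$, and $\gamma_j=0$ if $t_j>\Lambda$. In particular, $\xi_{ij}=0$ unless $w_{ij}=c_{ij}$. It follows that $c_{ij}(\xi_{ij}-\eta_{ij})=0$ for all $i,j$.

If $s_i<\Lambda$, then $c_{ij}>0$ for all $j$. Hence $\beta_i=\sum_j\mu_{ij}=1$, which means that $u_i\in W$. Thus $W$ is the sum of all eigenspaces of $S$ below $\Lambda$ and a subspace of $\ker(S-\Lambda)$, and (i) follows. If $t_j<\Lambda$, we find in the same way that $\gamma_j=1=\sum_\nu\|\bar z_\nu v_j\|^2$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling, we may assume $K=1$. By the Gauss--Bonnet theorem, $M$ is a sphere or a projective plane. Lifting sections to the double cover preserves their norms and energies, so we may assume that $M$ is a sphere.

Let $F:S^2\to M$ be the map of Theorem \ref{thm:contraction}. The Lipschitz bundle $F^*E$ can be identified with a smooth Hermitian bundle by a Lipschitz unitary isomorphism. To see this, write $E$ as the range of a smooth field $\Pi$ of orthogonal projections in a trivial bundle. Approximate $\Pi\circ F$ uniformly by a smooth field $\Pi'$ of orthogonal projections, and take the unitary part of $\Pi'|_{F^*E}$. Under this identification, $\widetilde\nabla:=F^*\nabla$ is a bounded connection.

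The map $f\mapsto\tilde f:=f\circ F$ is an $L^2$-isometry. Since $F$ is $1$-Lipschitz, every smooth section $f$ satisfies
\begin{equation}\label{eq:pullback}
|\widetilde\nabla\tilde f|\leq|\nabla f|\circ F\qquad\text{almost everywhere.}
\end{equation}
Let $W$ be spanned by the first $N$ eigensections of $\Delta^\nabla$, and let $\widetilde W$ be its image. Proposition \ref{prop:sphere} gives
\begin{equation}\label{eq:chain}
\sum_{j=1}^N\lambda_j^\nabla=\EE(\nabla,W)\geq\EE(\widetilde\nabla,\widetilde W)\geq\frac{N(N-r)}{2r}.
\end{equation}
This is \eqref{eq:main}. The second bound in \eqref{eq:main-alpha} follows because $\lambda_N^\alpha$ is at least the mean of the first $N$ eigenvalues.

It remains to prove optimality. The lowest level of $L^{N-1}$ is $(N-1)/2$ and has multiplicity $N$. Let $f_1,\dots,f_N$ be an orthonormal basis of it. Away from a point $o\in S^2$, the bundle has a unitary trivialization, in which the connection is $d+\ii\alpha_0$. A point has capacity zero, so there are smooth functions $\chi_n$ which vanish near $o$ and tend to $1$ in $H^1$. Choose smooth real $1$-forms $\alpha_n$ on $S^2$ that agree with $\alpha_0$ on the support of $\chi_n$. The test functions $\chi_nf_1,\dots,\chi_nf_N$ give $\lambda_N^{\alpha_n}\leq(N-1)/2+o(1)$. So both bounds in \eqref{eq:main-alpha} are approached as $n\to\infty$.
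\end{proof}

\section{Obata type rigidity}\label{sec:obata}

Throughout this section, $K=1$ and $\Lambda=N/r>1$. As before, $W$ is spanned by the first $N$ eigensections of $\Delta^\nabla$. We determine first the metric and then the connection.

\begin{lemma}\label{lem:round}
If $M$ is a sphere and equality holds in \eqref{eq:main}, then $M$ is isometric to $S^2$.
\end{lemma}

\begin{proof}
By the Gauss--Bonnet theorem, $\area(M)\leq4\pi$, with equality only if the curvature is identically $1$. Suppose that $\area(M)<4\pi$. Then the Jacobian of $F$, and hence the smaller singular value of $dF$, is less than $1$ almost everywhere.

Both inequalities in \eqref{eq:chain} are equalities. So \eqref{eq:pullback} is an equality for every $f\in W$, and parts (i) and (ii) of Proposition \ref{prop:sphere} apply to $(\widetilde\nabla,\widetilde W)$. Equality in \eqref{eq:pullback} forces $\widetilde\nabla\tilde f$ to vanish in a real tangent direction at almost every point. For the operators $D$ associated with $\widetilde\nabla$, this means that
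\begin{equation}\label{eq:rankone}
|D\tilde f|=|D^*\tilde f|=|\nabla f|\circ F\qquad\text{almost everywhere, for all }f\in W .
\end{equation}
In particular, if $\tilde f\in\widetilde W$ is annihilated by $D$ or by $D^*$, then $f$ is parallel and $|\tilde f|$ is constant.

Let $v\in\ker D_{-1}^*$. The sections $\bar z_\nu v$ belong to $\widetilde W$ by (ii), and they are annihilated by $D^*$. So $|z_1||v|$ and $|z_2||v|$ are both constant, which forces $v=0$. Hence $\ind D_{-1}\geq0$, and \eqref{eq:index} gives $\dim\ker D_0\geq r$. Since $\ker D_0\subset\widetilde W$ by (i), the bundle $E$ has $r$ independent parallel sections.

Let $e$ be the pull-back of a parallel section of unit length. Then $D^*(z_1e)=-\bar z_2e$ and $D(-\bar z_2e)=z_1e$. So $z_1e$ is an eigensection of $T$ with eigenvalue $1<\Lambda$, and $z_1\bar z_2e\in\widetilde W$ by (ii). But
\[
|D(z_1\bar z_2e)|=|z_1|^2\qquad\text{and}\qquad|D^*(z_1\bar z_2e)|=|z_2|^2,
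\]
which contradicts \eqref{eq:rankone}.
\end{proof}

\begin{lemma}\label{lem:parallel}
If $M=S^2$ and equality holds in \eqref{eq:main}, then $(E,\nabla)$ is an orthogonal sum of monopoles.
\end{lemma}

\begin{proof}
Here Proposition \ref{prop:sphere} applies directly to the smooth connection $\nabla$ and to $W$. The space $W$ is invariant under $\Delta^\nabla$ by definition, and under $S$ by (i). By \eqref{eq:pauli}, it is invariant under multiplication by $B$. It is therefore invariant under the gauge transformations $U_\theta:=e^{\ii\theta B}$, $\theta\in\R$.

Write $U_\theta^{-1}\nabla U_\theta=\nabla+A_\theta$. Then $\EE(\nabla+A_\theta,W)=\EE(\nabla,U_\theta W)=\EE(\nabla,W)$. For an orthonormal basis $(f_k)$ of $W$, the parallelogram law gives
\[
\EE\big(\nabla+\tfrac12A_\theta,W\big)=\EE(\nabla,W)-\frac14\sum_k\|A_\theta f_k\|^2 .
\]
The left hand side is at least $\EE(\nabla,W)$, because \eqref{eq:sphere} holds for every connection. So $A_\theta f=0$ for all $f\in W$. Differentiating at $\theta=0$, we obtain
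\begin{equation}\label{eq:nablaB}
(\nabla B)f=0\qquad\text{for all }f\in W .
\end{equation}

We claim that the values of the sections in $W$ span every fibre of $E$. By the Birkhoff--Grothendieck theorem \cite{Gro}, there is a holomorphic splitting $E=E_+\oplus E_-$, where $E_+$ is a sum of line bundles of degree at least $0$ and $E_-$ is a sum of line bundles of degree at most $-1$. The bundle $E_+$ is generated by its holomorphic sections, and these belong to $W$ by (i).

The annihilator of $E_+$ in $E^*$ is isomorphic to $E_-^*$. Its tensor product with $L^{-1}$ is therefore also generated by holomorphic sections. The antilinear map $v\mapsto\langle\,\cdot\,,v\rangle$ identifies $\ker D_{-1}^*$ with the holomorphic sections of $E^*\otimes L^{-1}$. So at each point, the span of the values of the sections $\bar z_\nu v$, $v\in\ker D_{-1}^*$, contains the fibre of $E_+^\perp$. These sections belong to $W$ by (ii), which proves the claim.

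Now \eqref{eq:nablaB} shows that $\nabla B=0$. The eigenbundles of $B$ are thus parallel, and on each of them the curvature is a constant multiple of the identity. Since $S^2$ is simply connected, the Ambrose--Singer theorem shows that the holonomy of each eigenbundle acts by scalars. Hence $E$ is an orthogonal sum of parallel line bundles of constant curvature. On $S^2$, a line bundle with connection is determined by its curvature, so these are monopoles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obata}]
Consider a sum $L^{d_1}\oplus\cdots\oplus L^{d_r}$ over $S^2$. Suppose that $n_k$ of its first $N$ eigenvalues come from the $k$-th summand. By \eqref{eq:monopole} and the Cauchy--Schwarz inequality,
\[
\sum_{j=1}^N\lambda_j^\nabla\geq\sum_{k=1}^r\frac{n_k(n_k-1)}{2}\geq\frac{N(N-r)}{2r}.
\]
Equality forces $n_k=N/r$ for all $k$, and $d_k=a_k-b_k$ with $a_kb_k=N/r$. Conversely, assume that the $d_k$ have this form. By Example \ref{ex:monopole}, each summand has exactly $N/r$ eigenvalues in $[0,N/r-1]$, and all its other eigenvalues are at least $N/r$. So equality holds, and moreover $\lambda_N^\nabla<\lambda_{N+1}^\nabla$. Together with Lemmas \ref{lem:round} and \ref{lem:parallel}, this proves the theorem when $M$ is a sphere.

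Finally, suppose that equality holds on a projective plane. The lift $\widehat W$ of $W$ to the double cover has energy $N(N-r)/2r$, so equality holds there too. The cover is therefore $S^2$, the deck transformation is the antipodal map, and the lifted bundle is a sum of monopoles as above. Because of the gap after the $N$-th eigenvalue, $\widehat W$ is spanned by the first $N/r$ eigensections of each summand.

If $d_1\neq0$, then $\widehat W$ contains a ground state of $L^{d_1}$ with pointwise length $|z_1|^{|d_1|}$. If $d_1=0$, then $N/r\geq4$, and $\widehat W$ contains the function $|z_1|^2$, which is a sum of spherical harmonics of degrees $0$ and $1$. The antipodal map exchanges $|z_1|$ and $|z_2|$, whereas the length of a lifted section is invariant under it. This contradiction excludes the projective plane.
\end{proof}

\bigskip
\noindent\textbf{AMS Subject Classification:} 58J50, 35P15, 53C24, 81Q10

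\end{document}
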